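\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\MR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{On Contextual Pricing with Vanishing Valuation Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts prices to $T$ successive buyers and sees only whether they buy. Each valuation is a linear function of $d$ adversarially chosen features, perturbed by a noise with a known log-concave law and standard deviation $\sigma$. Logarithmic regret was known to be achievable when $\sigma$ is fixed and when it is roughly below $1/T$. Xu and Wang asked whether it is achievable in between. We prove that it is: the regret can be kept below $Cd\ln n$, where $n=T/d$ and $C$ is an absolute constant. We then show that the minimax regret, for the worst log-concave noise of level $\sigma\in[0,1]$, has the exact order
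\[
d\,\biggl(\ln\ln n+\frac{\ln n}{\ln\bigl(2+\frac{\ln n}{n\sigma}\bigr)}\biggr).
\]
For Gaussian or logistic noise with $\sigma=n^{-\beta}$, the order is $d\ln n$ if $\beta<1$, it is $d\ln n/\ln\ln n$ if $\beta=1$, and it is $d\ln\ln n$ if $\beta>1$. For $\sigma=0$, our result removes the additive term $d\ln d$ from the bound of Liu, Paes Leme and Schneider. The approach is to treat the demand curve as a smooth change-point in the sense of Amiri and Dachian.
\end{abstract}

\section{Introduction}

The subject of this paper is contextual, or feature-based, dynamic pricing. In this model, at each time $t=1,\ldots,T$, a seller is shown a feature vector $x_t\in\RR^d$ and posts a price $p_t$. The buyer values the item at $\langle x_t,\theta\rangle+\xi_t$, where $\theta$ is unknown and $\xi_t$ is a noise of known law. The seller observes only
\[
y_t=\ind_{\{\langle x_t,\theta\rangle+\xi_t\geq p_t\}}
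\]
and earns $p_ty_t$. Her regret is the expected revenue that she loses compared with a seller who knows $\theta$.

As a function of the price $p$, the probability of a sale falls from $1$ to $0$ around the point $u=\langle x_t,\theta\rangle$. Two kinds of such demand curves have been studied in depth. The fall can be a jump (noiseless case), and the curve is then
\[
p\longmapsto\ind_{\{p\leq u\}}.
\]
It can also be spread over a region of fixed width $\sigma$ (regular case), as happens for Gaussian noise, where the curve is
\[
p\longmapsto 1-\Phi\Bigl(\frac{p-u}{\sigma}\Bigr).
\]

The noiseless case goes back to \citet{KL03}, who showed that without features the optimal regret is of order $\ln\ln T$. With adversarial features, \citet{CLP20} obtained the bound $O\bigl(d^2\ln(T/d)\bigr)$, and \citet{PS18} obtained $O\bigl(d^4\ln\ln(dT)\bigr)$. The best bound known to us is $O(d\ln\ln T+d\ln d)$, due to \citet{LPS21}. All these strategies discard the parameters that contradict an observation.

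In the regular case the regret is logarithmic. This was shown by \citet{BR12} for well-separated demand families without features, and by \citet{JN19} for random features. For adversarial features, \citet{XW21} obtained the bound $O(d\ln T)$ under smoothness and strict log-concavity assumptions on the noise. These strategies rely on the curvature of the log-likelihood.

There is a gap between the two theories. \citet{CLP20} showed that discarding parameters still gives logarithmic regret if $\sigma$ is below $1/T$, up to logarithmic factors, but their bound for larger noise is polynomial in $T$. On the other side, for Gaussian noise the constant in the bound of \citet{XW21} is exponentially large in $1/\sigma$. The latter authors point this out, and leave open whether logarithmic regret is possible when $\sigma$ is of order $T^{-\beta}$ with $0<\beta<1$. We are not aware of an answer to this question.

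A gap of the same kind was closed in estimation theory by \citet{AD21} (see also \citealp{AD26}). They consider $n$ observations of a Poisson process whose intensity passes from one level to another over a window of vanishing width $\delta$, and call this a \emph{smooth change-point}. Their key observation is that two such curves shifted by $\eta$ are at a squared distance of order
\begin{equation}
\label{tworegimes}
\min\{\eta,\ \eta^2/\delta\}.
\end{equation}
The model is therefore regular at scales below $\delta$ and looks like a jump at scales above $\delta$, which produces a phase transition at $\delta=1/n$. Now, a demand curve with small noise is a smooth change-point, and for uniform noise it is exactly a linear ramp. The new difficulty is that the seller chooses where the curve is observed, and pays for this choice.

In this paper we determine the minimax regret at every noise level. Put $n=T/d$. We first show that the regret $Cd\ln n$ is achievable for every log-concave noise, with an absolute constant $C$. This answers the question of \citet{XW21}, and needs neither smoothness nor strict log-concavity. For Gaussian and logistic noise the bound is sharp when $\sigma$ exceeds $1/n$ by a suitable power of $\ln n$ (\emph{slow case}). For smaller noise (\emph{fast case}) we give a second strategy, whose regret decreases to $Cd\ln\ln n$, together with a matching lower bound. At $\sigma=1/n$ an intermediate rate $d\ln n/\ln\ln n$ appears.

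The dichotomy~\eqref{tworegimes} is used on both sides. In the lower bound, it measures the loss caused by confusing two valuations. In the upper bounds, the seller compares her current uncertainty with the local width of the demand curve, and treats the curve as regular or as a jump accordingly.

Several other ingredients come from earlier work. Searching by reweighting a density goes back to \citet{Hor63}, and log-concave densities were used for contextual search by \citet{PPS22}. The volume argument of Lemma~\ref{budget} is that of \citet{BK99} and \citet{HAK07}. Exponents of the form $x-x^2$ are familiar from second-order online learning \citep{EK16}, and our tilts towards high valuations are close in spirit to the optimism of \citet{Zha22}. Doubly exponential scales are due to \citet{KL03}, and the use of unbalanced cuts with one potential per scale to \citet{LPS21}.

Our results concern regret only. The strategies need means, variances and quantiles of one-dimensional marginals of log-concave densities, and we do not analyze the cost of computing them. Also, our lower bound for small $\sigma$ uses features of geometrically increasing size. It would be interesting to find the corresponding rates for independent and identically distributed features.

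\section{Statement of the problem}

Let $\Theta\subset\RR^d$ be a known compact convex set with non-empty interior, and let $\theta\in\Theta$ be unknown. Let $\xi_1,\ldots,\xi_T$ be independent copies of a centered random variable $\xi$ with known law and variance $\sigma^2\leq1$. We suppose that either $\sigma=0$ or $\xi$ has a log-concave density $f$, and we put
\[
F(w)=\Pb\{\xi<w\}\qquad\text{and}\qquad S(w)=1-F(w).
\]

At time $t$, an affine function $u_t:\Theta\to[0,1]$ is revealed, the basic example being $u_t=\langle x_t,\cdot\,\rangle$. It is chosen by an adversary who knows $\theta$ and the previous rounds. The seller, who knows $T$ and may randomize, posts a price $p_t\geq0$ and observes $y_t=\ind_{\{u_t(\theta)+\xi_t\geq p_t\}}$. The upper bounds $u_t\leq1$ and $\sigma\leq1$ only fix the monetary unit.

The best expected revenue at mean valuation $u$, and the loss incurred by a price $p$, are
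\[
R(u)=\max_{p\geq0}\,pS(p-u)\qquad\text{and}\qquad\Delta(u,p)=R(u)-pS(p-u).
\]
The regret and the minimax regret are
\[
\Reg=\Ex\sum_{t=1}^T\Delta\bigl(u_t(\theta),p_t\bigr)
\qquad\text{and}\qquad
\MR(d,T,F)=\sup_{\Theta}\ \inf_{\text{seller}}\ \sup_{\theta,\ \text{adversary}}\Reg .
\]

Throughout, $n=T/d$, and we suppose that $n\geq n_0$ for a sufficiently large absolute constant $n_0$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $A\asymp B$ means $cB\leq A\leq CB$. We write $z_+=\max\{z,0\}$. Finally, we put
\[
\Psi(n,\delta)=\ln\ln n+\frac{\ln n}{\ln\bigl(2+\frac{\ln n}{n\delta}\bigr)}\quad\text{for }\delta>0,
\qquad\text{and}\qquad\Psi(n,0)=\ln\ln n.
\]

\section{Main results}

We begin with the lower bound. It involves the width $\delta$ of the demand curve near the optimal price, which for Gaussian noise is slightly smaller than $\sigma$.

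\begin{theorem}
\label{lower}
Suppose that the noise is logistic and $\delta=\sigma$, or that it is Gaussian and $\delta=\sigma/\sqrt{\ln(e/\sigma)}$, or that $\delta=\sigma=0$. Then
\[
\MR(d,T,F)\geq c\,d\,\Psi(n,\delta).
\]
This holds already for $\Theta=[0,1]^d$ and a sequence $(u_t)$ fixed in advance.
\end{theorem}

\subsubsection*{Slow case}

When $n\delta\geq\ln n$, the lower bound is of order $d\ln n$. The next theorem shows that this order is always attainable.

\begin{theorem}
\label{slow}
For every log-concave noise with $0\leq\sigma\leq1$, we have
\[
\MR(d,T,F)\leq C\,d\ln n.
\]
\end{theorem}

In particular, Gaussian noise with $\sigma=T^{-\beta}$ allows a regret $O(d\ln T)$, uniformly in $\beta\geq0$.

\subsubsection*{Fast case}

When $n\sigma$ is small compared with $\ln n$, the seller can arrange that every refusal brings her a large amount of information. This leads to the following improvement.

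\begin{theorem}
\label{fast}
For every log-concave noise with $0\leq\sigma\leq1$, we have
\[
\MR(d,T,F)\leq C\,d\,\Psi(n,\sigma).
\]
\end{theorem}

For $\sigma=0$, the minimax regret is thus of order $d\ln\ln(T/d)$, with no additional term in $d$. This upper bound also covers the usual noiseless setting where $u_t$ maps $\Theta$ into $[-1,1]$ and only the true valuations are non-negative. Indeed, running the strategy on $(1+u_t)/2$ and posting $(2p_t-1)_+$ at most doubles the regret.

Putting the bounds together, we obtain the phase transition.

\begin{corollary}
\label{cor}
We have $\MR(d,T,F)\asymp d\,\Psi(n,\sigma)$ for $\sigma=0$ and for logistic noise of any level $\sigma\leq1$. The same is true for Gaussian noise if $n\sigma\leq(\ln n)^{1/2}$ or $n\sigma\geq(\ln n)^{3/2}$. In particular, for both families, if $\sigma=n^{-\beta}$ and $n$ is large enough in terms of $\beta$, then
\[
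\MR(d,T,F)\asymp
\begin{cases}
d\ln n,&\text{if }0\leq\beta<1,\\
d\ln n/\ln\ln n,&\text{if }\beta=1,\\
d\ln\ln n,&\text{if }\beta>1.
\end{cases}
\]
\end{corollary}

Only the Gaussian statement needs a comment. If $n\sigma\geq(\ln n)^{3/2}$, then $n\delta\geq c\ln n$. If $n\sigma\leq(\ln n)^{1/2}$, then $\sigma/\delta\leq C\ln n/(n\sigma)$. In both situations $\Psi(n,\delta)\asymp\Psi(n,\sigma)$. For Gaussian noise in the remaining window, our two bounds differ by a factor of at most $C\ln\ln n$.

\section{Proofs}

We use the following facts. Affine images of log-concave laws are log-concave, and so are their distribution and survival functions \citep{Pre73}. If a real random variable $X$ has a log-concave density $f_X$, mean $m$ and standard deviation $s$, then
\begin{equation}
\label{lc}
f_X\leq\frac1s\,,\qquad
\frac1e\leq\Pb\{X\leq m\}\leq1-\frac1e\,,\qquad
\Pb\{|X-m|>ks\}\leq e^{1-k}\quad(k>0)
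\end{equation}
\citep[Section~5]{LV07}. Moreover, inside the support,
\begin{equation}
\label{cheeger}
f_X(x)\geq\frac cs\,\min\bigl\{\Pb\{X\leq x\},\Pb\{X\geq x\}\bigr\}
\end{equation}
\citep[Section~4]{Bob99}. The tail bound in~\eqref{lc} implies that
\begin{equation}
\label{mgf}
\ln\Ex e^{\gamma(X-m)}\leq C\gamma^2s^2\qquad\text{whenever }|\gamma|s\leq1/2.
\end{equation}

We also need a comparison with the noiseless model. A seller facing noiseless buyers can simulate a strategy designed for the noise $\xi$: she draws $\xi_t$ herself and posts $(p_t-\xi_t)_+$. The answers are those of the noisy model, and she loses at most $\Ex|\xi|\leq\sigma$ per round. Further, the price $u-\sigma\ln(e/\sigma)$ and~\eqref{lc} show that $R(u)\geq u-2\sigma\ln(e/\sigma)$. Therefore,
\begin{equation}
\label{simul}
\text{noiseless regret}\ \leq\ \text{noisy regret}+3T\sigma\ln(e/\sigma).
\end{equation}
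Letting $\sigma\to0$, we see that it is enough to prove Theorems~\ref{slow} and~\ref{fast} for $\sigma>0$.

For $\sigma>0$, define inside the support of $f$ the functions
\[
h=f/S\qquad\text{and}\qquad\ell=F/f.
\]
Both are continuous and non-decreasing there. The number $\ell(w)$ is the local width of the demand curve. We put $h=0$ to the left of the support. If the support has a finite left endpoint, then $\ln F\to-\infty$ and hence $\ell\to0$ at this point, and we put $\ell=0$ there.

\begin{lemma}
\label{price}
Let $\sigma>0$ and $m\in[0,1]$. The function $p\mapsto pS(p-m)$ has a unique maximizer $P=p^*(m)$. With $w_*=P-m$ and $\ell_*=\ell(w_*)$, the following holds.
\begin{itemize}
\item[\rm(a)] $S(w_*)\geq e^{-2}$, $\ m/3\leq R(m)\leq P\leq15$, and $R(m)\leq m+\sigma$.
\item[\rm(b)] $h\geq1/P$ to the right of $w_*$, and $h(w_*)=1/P$ if $\ell_*>0$. Also, $PF(w_*)\leq\ell_*\leq C\sigma$.
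\item[\rm(c)] $R(m+z)-R(m)\leq zS(w_*-z)\leq z_+$ whenever $m+z\in[0,1]$.
\item[\rm(d)] $zS(w_*+z)\leq PF(w_*+z)$ for all $z\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The logarithm of the revenue is strictly concave in $p$, with derivative $1/p-h(p-m)$. So the maximizer is unique and non-decreasing in $m$, and we have $h\leq1/P$ to the left of $w_*$ and $h\geq1/P$ to the right. It follows that $S(w_*)\geq e^{-1}S(-m)\geq e^{-2}$. Since $mS(0)\leq R(m)\leq\Ex(m+\xi)_+\leq m+\sigma$ and $P=R(m)/S(w_*)$, we get~(a).

Either $w_*$ is the left endpoint of the support and $F(w_*)=\ell_*=0$, or it is an interior point and $h(w_*)=1/P$. In the latter case $PF(w_*)=S(w_*)\ell_*$, and $\ell_*\leq C\sigma$ by~\eqref{cheeger} and~(a). This proves~(b).

Let $w'=p^*(m+z)-m-z$. As $R(m)\geq(m+w')S(w')$, we have $R(m+z)-R(m)\leq zS(w')$. Since $p^*$ is non-decreasing, $z\bigl(w'-(w_*-z)\bigr)\geq0$, which gives~(c). Finally, (d) follows from $(P+z)S(w_*+z)\leq R(m)\leq P$.
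\end{proof}

\subsubsection*{Lower bound}

For two laws on $\{0,1\}$, we call one minus their Hellinger affinity their squared Hellinger distance. Let $H^2(u,u',p)$ be this quantity for the answers to the price $p$ at mean valuations $u$ and $u'$. Theorem~\ref{lower} rests on two lemmas. The first is the pricing form of~\eqref{tworegimes}. The second is a standard bound, whose short proof we include.

\begin{lemma}
\label{two}
Let the noise be logistic or Gaussian, with $\delta>0$ as in Theorem~\ref{lower}. For $1/2\leq u<u+\eta\leq1$ and $p\geq0$, we have
\begin{align}
\Delta(u,p)+\Delta(u+\eta,p)&\geq c\min\{\eta,\eta^2/\delta\},\label{twoa}\\
H^2(u,u+\eta,p)&\leq C\min\{1,\eta^2/\delta^2\}\,\bigl(\delta+\Delta(u,p)\bigr).\label{twob}
\end{align}
\end{lemma}

\begin{lemma}
\label{hell}
Let $\Pb$ and $\Pb'$ be the laws of the prices and answers produced by one strategy against two fixed finite sequences of mean valuations $(v_t)$ and $(v'_t)$. Then
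\[
\sup_A|\Pb(A)-\Pb'(A)|\leq\frac14+32\,\Ex\sum_tH^2(v_t,v'_t,p_t).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{two}]
We use the notation of Lemma~\ref{price} with $m=u$. Then $R(u)\asymp P\asymp h(w_*)\asymp1$. Let us check that
\begin{equation}
\label{three}
F(w_*)\leq C\delta,\qquad h'\geq\frac c\delta\ \text{ on }[w_*-\delta,w_*+\delta],\qquad
\frac{f^2}{FS}\leq C\,\frac{F+\delta}{\delta^2}\ \text{ on }\RR.
\end{equation}
For logistic noise, $f=FS/b$ with $b=\sqrt3\,\sigma/\pi$. So $h=F/b$, $h'=hS/b$ and $f^2/(FS)=FS/b^2$. As $h$ and $S$ vary by a bounded factor over a distance $\delta$, we get~\eqref{three}.

For Gaussian noise, put $x_*=w_*/\sigma$ and $h_0=\Phi'/(1-\Phi)$. We have $x_*\leq2$ and $\Phi'(x_*)=\sigma S(w_*)/P\asymp\sigma$, whence $1+|x_*|\asymp\sigma/\delta$. On $(-\infty,3]$,
\[
\Phi(x)\asymp\frac{\Phi'(x)}{1+|x|}\qquad\text{and}\qquad\frac{h_0'(x)}{h_0(x)}=h_0(x)-x\asymp1+|x|.
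\]
So $F(w_*)\asymp\delta$, and $h'/h\asymp1/\delta$ on $[w_*-\delta,w_*+\delta]$. This gives the first two bounds. The third follows from
\[
\frac{f^2}{FS}\leq\frac C{\sigma^2}\,F\ln\frac eF\leq\frac C{\sigma^2}\,(F+\delta)\ln\frac e\delta
\qquad\text{and}\qquad\ln\frac e\delta\leq C\,\frac{\sigma^2}{\delta^2}\,.
\]

The logarithm of the revenue is concave in $p$ and, by~\eqref{three}, its second derivative is at most $-c/\delta$ within a distance $\delta$ of $P$. Hence
\begin{equation}
\label{growth}
\Delta(u,p)\geq c\min\bigl\{1,\ |p-P|,\ (p-P)^2/\delta\bigr\}.
\end{equation}
Differentiating the identity $p^*(u)\,h\bigl(p^*(u)-u\bigr)=1$, we find $(p^*)'=Ph'/(h+Ph')\geq c$ on $[1/2,1]$. So $p$ is at a distance at least $c\eta$ from one of $p^*(u)$ and $p^*(u+\eta)$, and~\eqref{twoa} follows.

Next, $F(p-u)\leq C\bigl(\delta+\Delta(u,p)\bigr)$. For $p\leq P$ this is clear from~\eqref{three}. For $p>P$ we write
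\[
PF(p-u)=PF(w_*)+\Delta(u,p)+(p-P)S(p-u).
\]
The last term is at most $\min\{p-P,R(u)\}$, which is at most $C\bigl(\delta+\Delta(u,p)\bigr)$ by~\eqref{growth}. Finally, $H^2(u,u+\eta,p)$ is bounded both by $F(p-u)$ and by $\frac{\eta^2}8\sup_{w\leq p-u}\frac{f^2}{FS}(w)$. Together with~\eqref{three}, this yields~\eqref{twob}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hell}]
Write $H_t^2=H^2(v_t,v_t',p_t)$, which is known before $y_t$ is observed. Stop the experiment just before the first answer for which the running sum of the $H_t^2$ exceeds $1/32$. Under $\Pb$, this happens with probability at most $32\,\Ex\sum_tH_t^2$.

The affinity of the two stopped laws is the mean of $\prod_t(1-H_t^2)$, taken over the rounds played, when each answer is drawn from the normalized geometric mean of its two conditional laws. It is therefore at least $1-1/32$. So the stopped laws are at total variation distance at most $\sqrt{2/32}=1/4$.
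\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We may suppose that $n$ is an integer. Let $\theta$ be uniform on $[0,1]^d$, and devote a block of $n$ rounds to each coordinate. The coordinates being independent, earlier blocks only act as a source of randomization. So it is enough to bound from below the regret averaged over $\theta$ when $d=1$ and $T=n$.

Let $\sigma>0$ and fix a small absolute constant $a\leq1/4$. We use $K$ stages. Stage $k$ has $n_k$ rounds, in which $u_t(\theta)=1/2+x_k\theta$, and is associated with a shift $\varepsilon_k$ of the parameter. If $\delta\geq n^{-1/2}$, we take
\[
x_k=1/2,\qquad\varepsilon_k=a\delta2^{1-k},\qquad n_k=\lceil4^k/\delta\rceil,\qquad K=\lfloor(\ln n)/4\rfloor.
\]
If $\delta<n^{-1/2}$, we put $\eta=\max\{\delta,(\ln n)/n\}$ and $Q=2\eta/\delta\geq2$, and we take
\[
x_k=\eta Q^k,\qquad\varepsilon_k=Q^{-k},\qquad n_k=\lceil a/\eta\rceil,\qquad K=\Bigl\lfloor\frac{\ln(1/(2\eta))}{\ln Q}\Bigr\rfloor.
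\]
In both cases $x_k,\varepsilon_k\leq1/2$ and, for $n\geq n_0$, we have $\sum_kn_k\leq n$. The remaining rounds are arbitrary. With $\eta_{jk}=x_j\varepsilon_k$ and $\omega_{jk}=\min\{1,\eta_{jk}^2/\delta^2\}$, both designs satisfy
\begin{equation}
\label{design}
n_k\min\{\eta_{kk},\eta_{kk}^2/\delta\}\geq a^2,\qquad
\omega_{jk}\leq4^{j-k}\ \ (j\leq k),\qquad
\sum_{j\leq k}\omega_{jk}\,\delta n_j\leq3a.
\end{equation}

Let $r_k(\theta)$ be the expected loss in stage $k$. Fix $k$ and $\theta\in[0,1/2]$, and compare the parameters $\theta$ and $\theta+\varepsilon_k$ up to the end of stage $k$. By~\eqref{twob}, \eqref{design} and Lemma~\ref{hell}, the total variation distance between the two laws is at most
\[
\frac14+Ca+C\sum_{j\leq k}4^{j-k}r_j(\theta).
\]
Choose $a$ so that $Ca\leq1/8$. Then either the sum above is at least $c$, or the distance is at most $1/2$. By~\eqref{twoa} and~\eqref{design}, any sequence of prices in stage $k$ loses at least $ca^2$ under one of the two parameters. So in the second situation $r_k(\theta)+r_k(\theta+\varepsilon_k)\geq ca^2/2$. In all cases,
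\[
\sum_{j\leq k}4^{j-k}r_j(\theta)+r_k(\theta+\varepsilon_k)\geq c.
\]
Integrating over $\theta\in[0,1/2]$ and summing over $k$, we see that the average regret is at least $cK$, where
\[
K+1\geq\frac{c\ln n}{\ln\bigl(2+\frac{\ln n}{n\delta}\bigr)}\,.
\]

If $\sigma>1/(n\ln n)$, the right-hand side is at least $c\ln n/\ln\ln n$, and the theorem follows. If $0\leq\sigma\leq1/(n\ln n)$, we also consider $u_t(\theta)=\theta$. \citet{KL03} proved that, without noise and with a common valuation uniform on $[0,1]$, every randomized strategy has average regret at least $c\ln\ln n$. As $n\sigma\ln(e/\sigma)\leq C$, this bound carries over to the noisy model by~\eqref{simul}. It remains to take the better of the two constructions.
\end{proof}

\subsubsection*{Slow case}

The seller keeps a log-concave density $\mu$ on $\Theta$, initially the uniform density $\mu_0$. At time $t$ she forms the image $\pi$ of $\mu$ under $u_t$. This is a log-concave law on $[0,1]$, and we denote its mean by $m$ and its standard deviation by $s$. If $u_t$ is constant, she posts the optimal price and loses nothing, so we suppose that $s>0$. The symbols $P$, $w_*$ and $\ell_*$ refer to Lemma~\ref{price} with this $m$.

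\begin{definition}
A move consists of a price $p\geq0$ and two concave Lipschitz functions $g_0$ and $g_1$ on $\RR$. Its slope is the larger of their Lipschitz constants. Its gain at $u\in[0,1]$ is
\[
G(u)=S(p-u)\Bigl(g_1(u)-\ln\int e^{g_1}\dd\pi\Bigr)+F(p-u)\Bigl(g_0(u)-\ln\int e^{g_0}\dd\pi\Bigr).
\]
\end{definition}

To play a move, the seller posts $p$, observes $y$, multiplies $\mu$ by $\exp(g_y\circ u_t)$ and renormalizes. The new density is again log-concave, and $G\bigl(u_t(\theta)\bigr)$ is the conditional expectation of the increment of $\ln\mu(\theta)$.

Theorem~\ref{slow} follows from three lemmas. The first bounds the total gain, and the other two provide moves whose gain pays for their loss.

\begin{lemma}
\label{budget}
After any sequence of moves whose slopes add up to $\Lambda$, we have
\[
\ln\frac{\mu(\theta)}{\mu_0(\theta)}\leq d+d\ln\Bigl(1+\frac\Lambda d\Bigr).
\]
\end{lemma}

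\begin{lemma}
\label{regular}
Let $L=\max\{s,\ell_*\}$. There is a move of slope at most $1/L$ such that, for all $u\in[0,1]$,
\[
G(u)\geq c\,\bigl(\Delta(u,p)+s\,\ind_{\{s>\ell_*\}}\bigr).
\]
\end{lemma}

\begin{lemma}
\label{cautious}
Let $\rho\geq\max\{s,\ell_*\}$ and $1\leq\lambda\leq1/(2\rho)$. There is a move of slope at most $1/\rho$ such that, for all $u\in[0,1]$,
\[
G(u)/\lambda\geq c_1\bigl(\Delta(u,p)+|u-m|\bigr)-C\lambda\rho,
\]
where $c_1\in(0,1]$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{budget}]
Let $z=d/(d+\Lambda)$. The set $\theta+z(\Theta-\theta)\subset\Theta$ has $\mu_0$-measure $z^d$. On this set each $u_t$ differs from $u_t(\theta)$ by at most $z$, and so $\mu\geq\mu(\theta)e^{-z\Lambda}\geq\mu(\theta)e^{-d}$. Integrating, we get $1\geq z^de^{-d}\mu(\theta)/\mu_0(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{regular}]
The price is $p=m+w$. To define $w$, put $\bar w=\max\{w_*,0\}$ and distinguish three cases:
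\begin{itemize}
\item[(A)] if $s\leq\ell_*$, take $w=w_*$;
\item[(B)] if $\ell_*<s<\ell(\bar w)$, take $w\in(w_*,\bar w)$ such that $\ell(w)=s$;
\item[(C)] if $s>\ell_*$ and $s\geq\ell(\bar w)$, take $w=\bar w$.
\end{itemize}
In all cases $w$ is inside the support, $P\leq p\leq15$, $S(w)\geq e^{-2}$ and $\ell(w)\leq L$. We write
\[
q=F(w),\qquad z=u-m,\qquad D=F(w)-F(w-z),
\]
and note that $zD\geq0$. By log-concavity, $D\geq q\bigl(1-e^{-z/\ell(w)}\bigr)$ for $z>0$, and $|D|\geq S(w)\bigl(1-e^{-|z|h(w)}\bigr)$ for $z<0$. Since $S(w)h(w)=q/\ell(w)$, it follows that
\begin{equation}
\label{D}
|D|\geq c\,q\min\{1,|z|/L\}.
\end{equation}

\emph{The update.} Let $0<\kappa\leq\eta\leq1/10$ be absolute constants to be chosen. Let $\chi$ be the convex function equal to $x^2$ for $|x|\leq\eta$ and to $2\eta|x|-\eta^2$ otherwise. Put $\varphi(x)=x-\chi(x)$, $\zeta_y=y-S(w)$ and
\[
g_y(v)=\varphi\bigl(\kappa\,\zeta_y\,(v-m)/L\bigr),\qquad y\in\{0,1\}.
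\]
These functions are concave, and the slope of the move is at most $1/L$.

Let $\Ex$ denote the expectation over $y$ at mean valuation $u$. Then $\Ex\zeta_y=D$ and $\Ex|\zeta_y|\leq2q+|D|$. Using $\chi(x)\leq\min\{x^2,2\eta|x|\}$ and~\eqref{D}, we get
\[
\Ex\chi(\kappa\zeta_yz/L)\leq2\eta\,\frac{\kappa|z|}L\,\min\{1,|z|/L\}\,\bigl(2q+|D|\bigr)\leq C\eta\,\frac{\kappa zD}L\,.
\]
We fix $\eta$ so that $C\eta\leq1/2$. Then $\Ex g_y(u)\geq\kappa zD/(2L)$.

For all real $x$, we have $e^{\varphi(x)}\leq1+x-x^2/4+2\eta^{-4}x^4e^{|x|}$. Under $\pi$, the variable $\kappa\zeta_y(v-m)/L$ is centered and log-concave, with standard deviation $\tau=\kappa|\zeta_y|s/L\leq\kappa$. So, by~\eqref{lc},
\[
\int e^{g_y}\dd\pi\leq1-\tau^2/4+C\eta^{-4}\tau^4\leq1-\tau^2/8
\]
once $\kappa$ is small enough. We have proved that
\begin{equation}
\label{gain}
G(u)\geq c\,\Bigl(\frac{zD}L+\frac{s^2}{L^2}\,\Ex\zeta_y^2\Bigr).
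\end{equation}

\emph{Case} (A). Here $p=P$, $L=\ell(w)$ and $S(w)=Pf(w)$. We have $f\geq F/L$ to the left of $w$ and $f\leq F/L$ to the right. Therefore $D\geq zF(w-z)/L=zf(w)-zD/L$, whatever the sign of $z$. By Lemma~\ref{price}(c),
\[
\Delta(u,P)=R(u)-R(m)-PD\leq z\bigl(S(w)+D\bigr)-PD=zD+P\bigl(zf(w)-D\bigr)\leq\Bigl(1+\frac PL\Bigr)zD.
\]
As $L\leq C\sigma$, this is at most $CzD/L$, and we conclude by~\eqref{gain}.

\emph{Cases} (B) \emph{and} (C). Here $L=s$. Note first that $q\geq cs$. Indeed, in case~(B) we have $q=sf(w)\geq sS(w)/P$ by Lemma~\ref{price}(b), and in case~(C) we have $q\geq1/e$.

We claim that
\begin{equation}
\label{gain2}
G(u)\geq c\,(q+zD/s).
\end{equation}
In case~(C), $\zeta_y^2\geq e^{-4}$ for both values of $y$, and~\eqref{gain2} follows from~\eqref{gain}. In case~(B), we have $\Ex\zeta_y^2\geq e^{-4}(q-D)$, which suffices if $D\leq q/2$. If $D>q/2$, then $z>0$. Since $f\leq h(w)\leq e^2q/s$ to the left of $w$, we even have $z\geq s/(2e^2)$. So $zD/s\geq cq$, and~\eqref{gain2} holds again.

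On the other hand, $R(u)\leq R(m)+z_+\leq p+z_+$, so that
\[
\Delta(u,p)\leq z_++15\,F(w-z).
\]
If $|z|\leq s$, then $z_+\leq Cq$ and $F(w-z)\leq eq$. The last bound comes from the log-concavity of $F$ in case~(B), and from $q\geq1/e$ in case~(C). If $|z|>s$, then $F(w-z)\leq q+|D|\leq q+zD/s$, while $z_+\leq C|z|q/s\leq CzD/s$ by~\eqref{D}. Thus $\Delta(u,p)+s\leq C(q+zD/s)$, and we conclude by~\eqref{gain2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cautious}]
Put $b=A\lambda\rho$, where $A\geq1$ is an absolute constant to be chosen, and let $g_1(v)=\lambda(v-m)$. By~\eqref{mgf}, we have $\ln\int e^{g_1}\dd\pi\leq C\lambda\rho$.

Suppose first that $P<b$. Take $p=P$ and $g_0=g_1$. As $u\geq0$ and $m\leq3b$, we get $G(u)/\lambda\geq|u-m|-Cb$. Since $\Delta(u,p)\leq R(u)\leq b+|u-m|$, the lemma holds in this case.

Suppose now that $P\geq b$. Take
\[
p=P-b\qquad\text{and}\qquad g_0(v)=-\frac{P\,(v-m)}{30\rho}\,.
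\]
By~\eqref{mgf}, $\ln\int e^{g_0}\dd\pi\leq C_0P/30$ for an absolute constant $C_0$. We choose $A=C_0+60$. With $z=u-m+b$ we have $p-u=w_*-z$, and so
\[
G(u)\geq\lambda zS(w_*-z)+PF(w_*-z)\Bigl(2\lambda-\frac z{30\rho}\Bigr)-C\lambda b.
\]

If $z\geq0$, Lemma~\ref{price} gives $S(w_*-z)\geq e^{-2}$ and $PF(w_*-z)\leq\ell_*\leq\rho$. Hence $G(u)/\lambda\geq(e^{-2}-1/30)\,z-Cb$. This is enough, because $|u-m|\leq z+b$ and
\[
\Delta(u,p)\leq R(m)+z-(P-b)S(w_*)\leq z+b.
\]

If $z<0$, put $V=PF(w_*+|z|)$. Lemma~\ref{price}(d) gives $|z|S(w_*+|z|)\leq V$, and hence $G(u)/\lambda\geq V-Cb$. As $u<m$, we have
\[
\Delta(u,p)\leq P-(P-b)S(w_*+|z|)\leq V+b.
\]
Finally, $|z|\leq m\leq3P$, so that $|z|=|z|S(w_*+|z|)+|z|F(w_*+|z|)\leq4V$. Thus $|u-m|\leq4V+b$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
If $\max\{s,\ell_*\}>1/n$, the seller plays the move of Lemma~\ref{regular}. Otherwise she plays that of Lemma~\ref{cautious} with $\rho=1/n$ and $\lambda=1$. Every move has slope at most $n$ and gain at least $c\Delta-C/n$. By Lemma~\ref{budget},
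\[
c\,\Reg-Cd\leq d+d\ln(1+n^2),
\]
and the theorem is proved.
\end{proof}

\subsubsection*{Fast case}

We need one more move. It applies when the demand curve looks like a jump at the scale~$s$.

\begin{lemma}
\label{quantile}
There is an absolute constant $\bar\lambda$ with the following property. If $\lambda\geq\bar\lambda$ and $\sigma e^{2\lambda}\leq s\leq e^{-2\lambda}$, then there is a move of slope at most $2e^\lambda/s$ such that, for all $u\in[0,1]$,
\[
G(u)/\lambda\geq c\,\bigl(\Delta(u,p)+s\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=e^{-\lambda}$, let $a$ be the $\varepsilon$-quantile of $\pi$, and let $b=\varepsilon s$. Note that $\sigma\leq\varepsilon b$ and $\lambda\leq1/b$. Take
\[
p=a+b,\qquad g_0(v)=-\frac{(v-a)_+}b\,,\qquad g_1(v)=\lambda(v-a)-\frac{(a-v)_+}b\,.
\]
The density of $\pi$ is at most $1/s$. So $\int e^{g_0}\dd\pi\leq\varepsilon+b/s=2\varepsilon$, and $\pi$ gives mass at least $\varepsilon/2$ to $(-\infty,a-b/2]$. The tail bound in~\eqref{lc} yields first $m-a\leq(1+\lambda)s$, and then
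\[
\int\bigl(e^{\lambda(v-a)_+}-1\bigr)\,\pi(\mathrm{d}v)\leq C\lambda^2s\leq C\lambda^2\varepsilon^2.
\]
Hence, for $\bar\lambda$ large,
\[
\int e^{g_1}\dd\pi\leq1-\bigl(1-e^{-1/2}\bigr)\frac\varepsilon2+C\lambda^2\varepsilon^2\leq1-\frac\varepsilon6\,.
\]

Put $z=u-a$, and let $q=F(b-z)$ be the probability of a refusal. By Chebyshev's inequality, $(-z)_+(1-q)\leq\sigma^2/b$ and $(z-2b)_+\,q\leq\sigma^2/b$. It follows that
\[
(1-q)\,g_1(u)\geq(1-q)\lambda z_+-2\varepsilon^2\qquad\text{and}\qquad q\,g_0(u)\geq-2q-\varepsilon^2.
\]
Since $z_+\leq1$, we obtain, for $\bar\lambda$ large,
\[
G(u)\geq(1-q)\Bigl(\lambda z_++\frac\varepsilon6\Bigr)+q\,(\lambda-3)-3\varepsilon^2\geq\frac\lambda4\,(z_++q)+\frac\varepsilon7\,.
\]
It remains to note that $\varepsilon\geq\lambda s$ and that $\Delta(u,p)\leq u+\sigma-p+pq\leq z_++2q$.
\end{proof}

We will also use an update that ignores the answer. For $\gamma>0$ and $m'\in\RR$, let $g_0(v)=g_1(v)=-\gamma|v-m'|$. By~\eqref{lc}, at least half of the mass of $\pi$ lies at a distance at least $s/4$ from $m'$. So, whatever the price,
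\begin{equation}
\label{hint}
G(u)\geq c\min\{\gamma s,1\}-\gamma|u-m'|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{fast}]
Let $\lambda_0\geq\max\{\bar\lambda,2\}$ be a large absolute constant, and put
\[
\lambda_*=\frac1{14}\min\Bigl\{\ln n,\ \ln\Bigl(2+\frac{\ln n}{n\sigma}\Bigr)\Bigr\}.
\]
If $\lambda_*<\lambda_0$, the result follows from Theorem~\ref{slow}. So suppose that $\lambda_*\geq\lambda_0$. In particular, $\sigma\leq(\ln n)/n\leq n^{-1/2}$.

\emph{The levels.} Let $J\geq1$ be the smallest integer such that $2^J\lambda_0>(\ln n)/14$. Then $J\leq C\ln\ln n$. Put
\[
\lambda_j=2^j\lambda_0,\quad\rho_j=e^{-5\lambda_j}\quad(0\leq j<J),
\qquad\qquad
\lambda_J=\lambda_*,\quad\rho_J=\frac{\ln n}{n\lambda_*^2}\,.
\]
For $j<J$ we have $e^{7\lambda_j}\leq\sqrt n$, and for the last level we have $\rho_J/\sigma\geq(e^{14\lambda_*}-2)/\lambda_*^2$. Therefore
\begin{equation}
\label{levels}
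\sigma e^{2\lambda_j}\leq\rho_j\leq\frac1{2\lambda_j}\quad(0\leq j\leq J),
\qquad\qquad\lambda_j\leq2\lambda_{j-1}\quad(1\leq j\leq J).
\end{equation}
As $\lambda_0$ is large, Lemma~\ref{price}(b) shows that $\ell_*\leq\rho_j$ for every $j$ and every value of $m$.

\emph{The strategy.} The seller keeps $J+1$ densities, one for each level, all initially uniform. At time $t$, let $m_j$ and $s_j$ be the mean and the standard deviation of the image of the $j$-th density under $u_t$. Let $j$ be the first level with $s_j>\rho_j$. She proceeds as follows, leaving unchanged the levels that are not mentioned.
\begin{enumerate}
\item If there is no such level, she plays the move of Lemma~\ref{cautious} at level $J$, with $(\lambda_J,\rho_J)$.
\item If $j=0$, she plays the move of Lemma~\ref{regular} at level $0$.
\item If $j\geq1$ and $s_j\leq e^{-2\lambda_j}$, she plays the move of Lemma~\ref{quantile} at level $j$, with $\lambda_j$.
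\item If $j\geq1$ and $s_j>e^{-2\lambda_j}$, she plays the move of Lemma~\ref{cautious} at level $j-1$, with $(\lambda_{j-1},\rho_{j-1})$. She also applies the update of~\eqref{hint} at level $j$, with $\gamma=c_1\lambda_j$ and $m'=m_{j-1}$.
\end{enumerate}
By~\eqref{levels}, the assumptions of the lemmas are satisfied.

\emph{One round.} Let $u=u_t(\theta)$, let $G_i$ be the gain of level $i$ at $u$ (zero if this level is unchanged), and let $W=\sum_iG_i/\lambda_i$. In case~4, the terms in $|u-m_{j-1}|$ coming from Lemma~\ref{cautious} and from~\eqref{hint} cancel. What remains is
\[
W\geq c_1\Delta(u,p_t)+c\,e^{-2\lambda_j}-C\lambda_{j-1}e^{-5\lambda_{j-1}},
\]
with constants that do not depend on $\lambda_0$. Since $e^{-2\lambda_j}\geq e^{-4\lambda_{j-1}}$, we can fix $\lambda_0$ so large that the last term is at most half of the preceding one. Note also that $e^{-2\lambda_j}\geq\rho_{j-1}$, and that $e^{-2\lambda_j}\geq\rho_j$ if $j<J$.

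In cases~2 and~3, we have $W\geq c\bigl(\Delta(u,p_t)+\rho_j\bigr)$. In case~1, we have $W\geq c_1\Delta(u,p_t)-C\lambda_J\rho_J$. So in every round
\begin{equation}
\label{round}
W\geq c\,\Bigl(\Delta(u,p_t)+\sum_{i<J}\rho_i\,\ind_{\{\text{level $i$ is updated}\}}\Bigr)-C\lambda_J\rho_J.
\end{equation}

\emph{Summation.} Let $N_i$ be the number of updates of level $i$, and put
\[
\Gamma=\Reg+\sum_{i<J}\rho_i\,\Ex N_i.
\]
The slopes used at a level $i<J$ are at most $e^{7\lambda_i}$, and $\Ex N_i\leq e^{5\lambda_i}\Gamma$. By Lemma~\ref{budget} and Jensen's inequality, the expected total gain of this level is at most
\[
d\,\bigl(1+12\lambda_i+\ln(1+\Gamma/d)\bigr).
\]
The slopes used at level $J$ are at most $n^3$, so its expected total gain is at most $Cd\ln n$. Moreover, $\sum_{i<J}1/\lambda_i\leq1$ and $T\lambda_J\rho_J=d\ln n/\lambda_*$. Summing~\eqref{round} over $t$ and taking expectations, we get
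\[
c\,\frac\Gamma d\leq C\Bigl(J+\frac{\ln n}{\lambda_*}\Bigr)+\ln\Bigl(1+\frac\Gamma d\Bigr).
\]
Since $\ln(1+x)\leq cx/2+C$ for $x\geq0$, we conclude that
\[
\Reg\leq\Gamma\leq Cd\,\Bigl(J+\frac{\ln n}{\lambda_*}\Bigr)\leq Cd\,\Psi(n,\sigma).\qedhere
\]
\end{proof}

\end{document}
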